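\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}\def\bT{\mathbb{T}}\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}\def\cS{\mathcal{S}}
\def\fZ{\mathbf{Z}}\def\fY{\mathbf{Y}}\def\fW{\mathbf{W}}
\def\kK{\mathfrak{K}}\def\kh{\mathfrak{h}}\def\ke{\mathfrak{e}}
\def\PPi{\boldsymbol{\Pi}}\def\Mg{\mathcal{M}_{\mathrm{geo}}}
\def\ii{\mathrm{i}}\def\dd{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
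\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Approximate Transitivity of Translation and Renormalisation on Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that smooth translations of the noise, combined with constant renormalisations, steer any renormalised model of a subcritical regularity structure with self-similar kernels arbitrarily close to any other. The result is deterministic, and it is false in general without the renormalisations. We deduce a support theorem up to renormalisation constants for arbitrary quasi-invariant noises. For elliptic generalised KPZ equations in the full subcritical regime, we obtain pathwise approximate controllability and full support with fixed reflection-symmetric constants.
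\end{abstract}

\section{Introduction}

The support of a measure which is quasi-invariant under a group of homeomorphisms is a closed invariant set. If all orbits of the group are dense, such a measure has full support, whatever its finer properties. For shifts of a Banach space by a dense subspace, the density of orbits is obvious. It is not obvious for the nonlinear spaces of enhanced noises in which, following \cite{LQZ02}, support theorems of Stroock--Varadhan type \cite{SV72} are often proved. Bellingeri, Gassiat and Nouaille \cite{BGN26} recently established it for Young translation of geometric rough paths.

We study the same question for singular stochastic PDEs, such as
\[
(\partial_t-\Delta)u=F(u,\nabla u)+V(u)\,\xi .
\]
In the theory of regularity structures \cite{Hai14,BHZ19,BCCH21}, the enhanced noise is a \emph{model}. A smooth noise $h$ has a canonical model $L(h)$, and a finite-dimensional renormalisation group $G$ acts on models by maps $R^g$. The models of rough noises are constructed as limits of $R^{g_j}L(\xi_j)$, with $\xi_j$ smooth \cite{CH16,HSt24}. They belong to
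\[
\cM:=\overline{\{R^gL(h)\colon g\in G,\ h\text{ smooth}\}}\,,
\]
on which smooth functions act by translations $T_h$, with $T_hR^gL(h')=R^gL(h'+h)$.

Support theorems in this setting were proved by Chouk and Friz \cite{CF18} for the generalised parabolic Anderson model, by Tsatsoulis and Weber \cite{TW18} for $\Phi^4_2$, and by Hairer and Sch\"onbauer \cite{HS22} for general subcritical equations. These works concern Gaussian noises which are white or approximately self-similar, and they justify their translations by stochastic estimates. They do not describe what can be reached from a given model. Our main result, Theorem~\ref{thm:main}, does so for every subcritical structure whose kernels are self-similar up to smooth functions (Assumption~\ref{ass}). Its simplest form is the following.

\begin{theorem}\label{thm:intro}
For any $\fZ,\fY\in\cM$ there are smooth functions $h_j$ and elements $g_j\in G$ such that
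\begin{equation}\label{eq:intro}
R^{g_j}T_{h_j}\fZ\to\fY
\end{equation}
in the model topology.
\end{theorem}

This covers the structures of the KPZ, generalised KPZ, parabolic Anderson and $\Phi^4$ equations throughout the subcritical regime. No lower bound on the degrees, of the kind required for stochastic estimates, is imposed.

In contrast with rough paths, the $g_j$ cannot be omitted. Consider the Anderson model on $\bT^2$, where $G=\bR$ and $R^cL(h)$ is described by the pair $(h,\;h\,(K*h)+c)$, with $K$ a truncated Green function of $-\Delta$. As observed in \cite{CF18}, oscillations create positive constants:
\[
h_j(x)=2\sqrt2\,\pi j\cos(2\pi jx_1)\qquad\text{gives}\qquad L(h_j)\to\fZ:=(0,1).
\]
They cannot remove them. The second component of $T_h\fZ$ has mean
\[
1+\sum_{p}\widehat K(p)\,|\widehat h(p)|^2,
\]
and $\widehat K(p)\geq0$ for all but finitely many $p$. If $h\to0$ as a distribution, the lower limit of this mean is at least $1$. Thus $L(0)$ is not in the closure of the translates of $\fZ$. We show that such behaviour is exceptional in the sense of Baire: $\cM$ splits into closed translation-invariant components, and the translates of a generic element of a component are dense in it. On the torus we also show that all translation orbits are dense in their components as soon as that of $L(0)$ is.

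The proof in \cite{BGN26} cancels the increment of a rough path on each interval of a fine partition, using the controllability theorem of \cite{GS24}, and joins the intervals by Chen's relation. In higher dimension the cells of a partition interact through the kernels, and signs obstruct controllability. Moreover, some combinations of trees are divergences and cannot be controlled at all.

We proceed as follows. At a small scale $\lambda$, we add to $\fZ$ a fixed trigonometric polynomial, which is small in the model topology but dominates $\fZ$ at that scale. It generates large constants, which are removed by $g_j$. Its frequencies are chosen so that, by modulating a few further waves, one can prescribe the low frequencies of a maximal independent family of trees. The implicit function theorem then matches these low frequencies with those of $\fY$, everywhere at once and uniformly in $\lambda$. The other trees follow from conservation laws. Perturbing around a fixed nondegenerate map in this way is an idea from the isometric embedding problem \cite{Nas56,Gun89}. For the estimates we describe a model by a family of distributions indexed by scales, a dyadic version of the effective force coefficients of Duch \cite{Duc21}; see also \cite{ChF24,BM25}.

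As a first application, we determine up to renormalisation constants the support of the model of any noise that is quasi-invariant under smooth shifts. Once the model exists, neither Gaussianity nor stationarity is needed. For generalised KPZ equations with elliptic noise and reflection-symmetric renormalisation, the constants can be absorbed into the control. These equations are therefore approximately controllable for every fixed realisation of the model, and their solutions have full support.

\begin{remark}
The components of $\cM$ are indexed by the cosets of a subgroup $H\subset G$. The idea of defining such a subgroup from the linear relations between the symmetrised kernels of trees is due to \cite{HS22}. We use no result of that paper. Nor do we recover its main theorem, which identifies the support for Gaussian noise with the constants fixed. The example above shows that this step requires more information on the noise than quasi-invariance.
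\end{remark}

Section~\ref{sec:2} contains the setting, the description of models by scales and the conservation laws. In Section~\ref{sec:3} we construct the controls and prove Theorem~\ref{thm:intro}. The applications are in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{Trees, models and renormalisation}

We work on $\bR^d$ with a scaling $s\in\{1,2,\dots\}^d$ and write
\[
|s|=\sum_is_i,\qquad |x|=\max_i|x_i|^{1/s_i},\qquad \mu\cdot x=(\mu^{s_i}x_i)_i,\qquad |k|=\sum_is_ik_i
\]
for points $x$ and multi-indices $k$. The scales $\lambda,\mu,\nu,\Lambda$ are always integer powers of $2$, and $\varphi^\mu_x=\mu^{-|s|}\varphi(\mu^{-1}\cdot(\,\cdot-x))$. We fix a possibly empty set of coordinates in which noises and models are periodic, with period $1$ unless stated otherwise.

We are given finitely many noise types $l$ with degrees $\alpha_l<0$, and finitely many kernel types $t$ with degrees $\beta_t>0$ and integrable kernels $K_t$ supported in the unit ball. We are also given a normal, subcritical and complete rule in the sense of \cite[Section~5]{BHZ19}, to which all trees conform. Set $K_{t,\mu}=\mu^{\beta_t}(K_t)^\mu_0$.

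\begin{assumption}\label{ass}
The functions $K_t-K_{t,1/2}$ are smooth. The rule puts no derivatives on noise edges. No tree containing a noise has integer degree.
\end{assumption}

The first condition holds for smooth truncations of homogeneous kernels which are smooth away from the origin, such as the heat kernel, and of the logarithmic kernel in the plane. The last one is achieved by an arbitrarily small decrease of the $\alpha_l$.

A \emph{shape} $\tau$ is a tree without polynomial decorations. Its \emph{nodes} are the vertices other than the tips of noise edges, and its root is denoted by $o$. A kernel edge $e$ joins a parent $e_-$ to a child $e_+$. It carries a kernel $K_e=\partial^jK_t$, with rescalings $K_{e,\mu}=\partial^jK_{t,\mu}$, and has degree $|e|=\beta_t-|j|$. Decorating the nodes by multi-indices $k=(k_v)$ gives a tree $\tau^k$ of degree $|\tau|+|k|$, where $|\tau|$ is the sum of the degrees of all edges. The \emph{level} $n(\tau)$ is the number of noise edges. We fix $N$ such that all trees of negative degree have at most $N$ edges, and let $\cS$ be the finite set of shapes with at most $N$ edges.

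A kernel edge is \emph{separating} if there are noises on both sides of it. If $n(\tau)\ge1$, the noise edges and the separating edges form a subtree $\tau^\circ$, and we call $\tau$ \emph{proper} if $\tau=\tau^\circ$. If $n(\tau)=0$, we let $\tau^\circ$ be the root. We will often use that cutting one or more kernel edges of a proper tree leaves pieces of strictly smaller level. We denote by $\cP_n$ the finite set of trees $\tau^k$ with $\tau$ proper of level $n$, $k_o=0$ and $|\tau^k|<0$.

An admissible model is given by a linear map $\PPi$ from trees to distributions with $\PPi\mathbf 1=1$, $\PPi(X^k\tau)=x^k\PPi\tau$ and $\PPi\cI_e\tau=K_e*\PPi\tau$. It is recentred by $\Pi_x=\PPi F_x$, where $F_x$ is multiplicative, fixes the noises, maps $X$ to $X-x$, and satisfies
\begin{equation}\label{eq:Fx}
F_x\cI_e\tau=\cI_eF_x\tau-\sum_{|j|<|\cI_e\tau|}\frac{(X-x)^j}{j!}\,(\partial^jK_e*\Pi_x\tau)(x).
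\end{equation}
One requires, locally uniformly in $x$, that
\begin{equation}\label{eq:model}
|\Pi_x\tau^k(\varphi^\mu_x)|\lesssim\mu^{|\tau^k|}\|\varphi\|_{C^r},\qquad \mu\le1,\quad\tau\in\cS,
\end{equation}
for $\varphi$ supported in the unit ball. The bounds on the other trees and on the structure group follow from these. The seminorms in \eqref{eq:model} generate the model topology, for any sufficiently large $r$; see \cite[Propositions~3.31, 3.32 and Theorem~5.14]{Hai14}.

The renormalisation group $G$ consists of the real functions $g$ on $\bigcup_{n\geq2}\cP_n$, extended by zero to other nontrivial trees and multiplicatively to forests. This is the group of \cite{BHZ19} with the usual convention that noises, planted trees and trees with a noise-free branch receive no counterterm. It is a simply connected nilpotent Lie group with product $gg'=(g\otimes g')\Delta^-$, where $\Delta^-$ is the extraction-contraction coproduct, and $R^g\PPi=(g\otimes\PPi)\Delta^-$ is a left action on admissible models \cite[Section~6]{BHZ19}. The explicit formula is \eqref{eq:R} below. Let $G_n$ be the subgroup of the $g$ that vanish on $\cP_m$ for $m<n$. Restriction to $\cP_n$ is an additive homomorphism on $G_n$. If $\gamma$ is a function on $\cP_n$, seen as an element of the Lie algebra, then $\exp\gamma\in G_n$ restricts to $\gamma$.

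\subsection{Flows and translations}

We now describe models without recentring. For $\tau\in\cS$ we consider distributions in the variables $x_v\in\bR^d$ indexed by the nodes, and put $z_e=x_{e_-}-x_{e_+}$ and $y_v=x_v-x_o$. A distribution has \emph{range} $\mu$ if it is supported where all $|z_e|\leq\mu$. For a test function $\Phi$ let $\Phi^\mu_x=\mu^{-|s|}\Phi((\mu^{-1}\cdot(x_v-x))_v)$. Given $\kK\subset\bR^d$, set
\[
\|W\|_\mu=\sup_{x\in\kK}\ \sup_\Phi|W(\Phi^\mu_x)|,
\]
where $\|\Phi\|_{C^r}\leq1$ and $\Phi$ vanishes for $|x_o|>1$. The same notation is used for distributions on $\bR^d$.

All our estimates are local and lose finitely many derivatives. That is, their left side may use a larger $r$ than their right side, and on the right side $\kK$ is enlarged by a fixed multiple of the largest scale involved. We do not display this. With this convention, a tensor product is bounded by the product of the norms of its factors, as one sees by expanding the test function in a Fourier series.

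\begin{definition}
A \emph{flow} is a family $\fZ=(Z^\mu_\tau)$, $\tau\in\cS$, $\mu\in2^{\bZ}$, with $Z^\mu_\tau$ of range $\mu$, such that
\begin{align}
Z^\mu_\tau&=\sum_{C}\ \prod_{e\in C}(K_{e,\mu}-K_{e,\nu})(z_e)\bigotimes_{\tau'\in\tau\setminus C}Z^\nu_{\tau'}\,,\label{eq:cut}\\
Z^\mu_\tau&=Z^\mu_{\tau^\circ}\otimes\bigotimes_{e\notin\tau^\circ}K_{e,\mu}(z_e),\qquad Z^\mu_{\mathbf 1}=1,\label{eq:hull}
\end{align}
and such that, for some $r$ and all compact $\kK$, the quantities
\[
\cN^\mu_\tau(\fZ):=\mu^{-|\tau|}\|Z^\mu_\tau\|_\mu
\]
are bounded over $\mu\le1$. In \eqref{eq:cut}, $C$ runs over the sets of kernel edges, and $\tau\setminus C$ is the set of pieces left by removing them.
\end{definition}

We compare flows by the distances $\sup_{\mu\le1}\cN^\mu_\tau(\fZ-\fY)$. The \emph{moments} of a flow are the distributions on $\bR^d$ given by
\[
P^\mu_{\tau^k}(\varphi)=Z^\mu_\tau\big(\varphi(x_o)\,y^k\big),\qquad y^k=\prod_vy_v^{k_v},\quad k_o=0.
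\]
For $n(\tau)\geq1$, let $j_\tau$ be the least nonnegative integer with $|\tau|+j_\tau>0$. Taylor's formula in $y$ gives
\begin{equation}\label{eq:taylor}
\Phi=\sum_{|\tau^k|<0}\varphi_k(x_o)\,y^k+\Phi',
\end{equation}
where $\Phi'$ vanishes to scaled order $j_\tau$ on the diagonal $\{y=0\}$. If $D^\nu$ are any distributions of range $\nu$, then for $\nu_0\le\mu$
\begin{equation}\label{eq:telescope}
|D^\mu((\Phi')^\mu_x)|\lesssim\Big(\frac{\nu_0}{\mu}\Big)^{j_\tau}\|D^{\nu_0}\|_{\nu_0}+\sum_{\nu_0\leq\nu<\mu}\Big(\frac\nu\mu\Big)^{j_\tau}\|D^{2\nu}-D^\nu\|_\nu\,.
\end{equation}
Indeed, near the support of $D^{2\nu}-D^\nu$, a partition of unity splits $(\Phi')^\mu_x$ into $O((\mu/\nu)^{|s|})$ test functions at scale $\nu$, each multiplied by $(\nu/\mu)^{|s|+j_\tau}$.

\begin{lemma}\label{lem:flow}
Every flow defines an admissible model by $\PPi\tau^k(\varphi)=Z^1_\tau(\varphi(x_o)\prod_vx_v^{k_v})$. This map is injective. For every sufficiently large $r$, it and its inverse are Lipschitz on bounded sets.
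\end{lemma}

\begin{proof}
The algebraic conditions on $\PPi$ follow from \eqref{eq:hull}. For smooth functions $f=(f_v)$, write $U^\mu_\tau[f](\varphi)=Z^\mu_\tau(\varphi(x_o)\prod_vf_v(x_v))$. Fix $\tau^k$ and $x$, let $\tau_e$ be the decorated tree above the edge $e$, and set
\[
B^\mu_e=\Pi_x\cI_e\tau_e-K_{e,\mu}*\Pi_x\tau_e\,.
\]
We argue by induction on the number of kernel edges, and claim that for $\mu\leq1$
\begin{equation}\label{eq:star}
\Pi_x\tau^k=\sum_{\tau'}U^\mu_{\tau'}[f],\qquad f_v=(\,\cdot-x)^{k_v}\prod_{e\notin\tau',\ e_-=v}B^\mu_e\,,
\end{equation}
where $\tau'$ runs over the possible root pieces of $\tau$ after cutting kernel edges. For $\mu=1$ this is the expansion of \eqref{eq:Fx}. For $\mu<1$, expand each term of that identity by \eqref{eq:cut} and collect the terms with the same root piece. An edge $e$ leaving this piece contributes $B^1_e+(K_e-K_{e,\mu})*\Pi_x\tau_e=B_e^\mu$, which proves \eqref{eq:star}.

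Next, with $d_e=|\cI_e\tau_e|$, the bounds \eqref{eq:model} for $\tau_e$ imply
\begin{equation}\label{eq:B}
|\partial^jB^\mu_e|\lesssim\mu^{d_e-|j|}\quad\text{at distance $O(\mu)$ from $x$.}
\end{equation}
If $\tau_e$ has no noise, then $\Pi_x\cI_e\tau_e=0$ by \eqref{eq:Fx} and \eqref{eq:hull}, and \eqref{eq:B} follows by scaling. Otherwise, the functions $q_\nu=(K_{e,\nu}-K_{e,\nu/2})*\Pi_x\tau_e$ satisfy $|\partial^jq_\nu|\lesssim\nu^{d_e-|j|}$ at distance $O(\nu)$ from $x$. The function $B^\mu_e$ is the sum of their Taylor remainders of order $d_e$ at $x$ over $\mu<\nu\le1$, minus the sum of their Taylor polynomials over $\nu\leq\mu$. Since $d_e\notin\bZ$, both sums are dominated by $\nu\sim\mu$, which gives \eqref{eq:B}.

By \eqref{eq:star} and \eqref{eq:B}, the bounds on the flow imply \eqref{eq:model}. Conversely, isolate the term $\tau'=\tau$ in \eqref{eq:star} and expand $y^k$ in powers of the $x_v-x$. This bounds $\mu^{-|\tau^k|}\|P^\mu_{\tau^k}\|_\mu$ in terms of the model and of the flow on smaller shapes. By \eqref{eq:cut}, the latter also bounds $\nu^{-|\tau|}\|Z^{2\nu}_\tau-Z^\nu_\tau\|_\nu$. Then \eqref{eq:taylor} and \eqref{eq:telescope}, with $\nu_0\to0$, bound $\cN^\mu_\tau(\fZ)$. All the identities used are multilinear, so the same estimates hold for differences.
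\end{proof}

We identify a flow with its model. The canonical model is the flow
\[
L(h)^\mu_\tau=\prod_eK_{e,\mu}(z_e)\prod_ah_a(x_a).
\]
Here $a$ runs over the noise edges, $h_a$ is the component of $h$ of the type of $a$, and $x_a$ is the variable of the node carrying $a$. Translation and renormalisation are given by
\begin{align}
(T_h\fZ)^\mu_\tau&=\sum_{B}\ \prod_{a\in B}h_a(x_a)\;Z^\mu_{\tau-B}\,,\label{eq:T}\\
(R^g\fZ)^\mu_\tau(\Phi)&=\sum_{A,k,\ke}\frac{g(A^{k+\pi\ke})}{k!\,\ke!}\,Z^\mu_{(\tau/A)_\ke}\big((\partial^k\Phi)|_A\big).\label{eq:R}
\end{align}
In \eqref{eq:T}, $B$ is a set of noise edges, which are deleted in $\tau-B$. In \eqref{eq:R}, $A$ is a subforest and $k$ a decoration of its nodes. The decoration $\ke$ adds derivatives to the kernel edges outside $A$ whose parent is in $A$, and $\pi\ke$ sums them at the parents. The components of $A$ are contracted in $\tau/A$, and $|_A$ identifies the variables within each component.

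By the Leibniz rule, both formulas preserve \eqref{eq:cut} and \eqref{eq:hull}, and $T_h$ commutes with $R^g$. On monomials, \eqref{eq:R} is the definition of $(g\otimes\PPi)\Delta^-$, so that it is the action recalled above. In the estimate of $\cN_\tau^\mu$, each deleted noise of type $l$ contributes a factor $\mu^{-\alpha_l}$, and each extracted tree $\sigma$ a factor $\mu^{-|\sigma|}$. These exponents are positive. Hence both operations preserve the bounds at scales $\mu\leq1$, with constants depending on $g$ and on finitely many derivatives of $h$, and they are jointly continuous.

By Lemma~\ref{lem:flow}, every element of the Polish space $\cM$ is a flow. It satisfies
\begin{equation}\label{eq:little}
\lim_{\mu\to0}\cN^\mu_\tau(\fZ)=0\qquad\text{on compact sets, if }n(\tau)\geq1,
\end{equation}
since this holds for $R^gL(h)$ and passes to limits.

Finally, we write $\varepsilon\bullet\fZ$ for the flow $(\varepsilon^{n(\tau)}Z^\mu_\tau)$, and define a rescaling $\Theta=\Theta_{\delta,\lambda}$ by
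\[
(\Theta\fZ)^\mu_\tau(\Phi)=\delta^{-n(\tau)}\lambda^{-|\tau|}Z^{\lambda\mu}_\tau(\Phi^\lambda_0).
\]
On correspondingly dilated sets we have
\begin{equation}\label{eq:rescale}
\cN^\mu_\tau(\Theta\fZ)=\delta^{-n(\tau)}\cN^{\lambda\mu}_\tau(\fZ),\qquad\Theta R^gT_h=R^{\Theta g}T_{\Theta h}\Theta,
\end{equation}
where $(\Theta h)_l(x)=\delta^{-1}\lambda^{-\alpha_l}h_l(\lambda\cdot x)$ and $(\Theta g)(\sigma)=\delta^{-n(\sigma)}\lambda^{-|\sigma|}g(\sigma)$. The last formula defines an automorphism of $G$.

\subsection{Amplitudes and conservation laws}

By Assumption~\ref{ass}, as $\mu\to\infty$ the Fourier transform $\widehat K_{e,\mu}(p)$ converges for $p\neq0$, with all its derivatives and faster than any power of $\mu$. The limit $m_e$ satisfies $m_e(\mu\cdot p)=\mu^{-|e|}m_e(p)$, and $m_e-\widehat K_e$ decreases rapidly at infinity with all its derivatives.

Let $\sigma=\tau^k$ be proper of level $n$, with $k_o=0$. For frequencies $p=(p_1,\dots,p_n)$ and noise types $l=(l_1,\dots,l_n)$, set
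\[
\cA^\mu_\sigma(p,l)=\sum\int y^k\prod_ee^{-\ii p_e\cdot z_e}K_{e,\mu}(z_e)\,\dd z\,.
\]
The sum is over the type-preserving bijections between $\{1,\dots,n\}$ and the noise edges, and $p_e$ is the sum of the frequencies above $e$. With $(\mathbf e_l)$ the basis indexed by the noise types, $\cA^\mu_\sigma(p,l)e^{\ii(p_1+\dots+p_n)\cdot x}$ is the coefficient of $t_1\cdots t_n$ in the moment $P^\mu_\sigma$ of $L(\sum_it_ie^{\ii p_i\cdot x}\mathbf e_{l_i})$.

We call $p$ \emph{resonant} if $\sum_ip_i=0$ and no other nonempty partial sum vanishes. The \emph{amplitude} $\cA_\sigma(p,l)=\lim_{\mu\to\infty}\cA^\mu_\sigma(p,l)$ then exists, and
\begin{equation}\label{eq:hom}
\cA_\sigma(\lambda^{-1}\cdot p,l)=\lambda^{|\sigma|-\sum_i\alpha_{l_i}}\cA_\sigma(p,l),\qquad\cA_\sigma(-p,l)=\overline{\cA_\sigma(p,l)}.
\end{equation}
A real linear combination of trees of $\cP_n$ is \emph{null} if its amplitude vanishes identically. By \eqref{eq:hom}, it is a sum of null combinations which are \emph{homogeneous}, meaning that their trees have the same degree and the same noise types with multiplicity. We fix a subset $\cB_n\subset\cP_n$ which is a basis modulo null combinations.

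\begin{definition}
For $n\ge2$, let $\kh_n$ be the space of functions on $\cP_n$ whose linear extension vanishes on null combinations. Let $H\subset G$ be the group generated by the sets $\exp\kh_n$. The space $\Mg$ of \emph{geometric} models is the closure of $\{R^\eta L(h)\colon\eta\in H,\ h\text{ smooth}\}$.
\end{definition}

The elements of $\kh_n$ are freely determined by their values on $\cB_n$. They are spanned by the real and imaginary parts of the functions $\sigma\mapsto\cA_\sigma(p,l)$, restricted to a single degree. The group $H$ is invariant under $\Theta$. Geometric models are stable under $T_h$, under $H$, under shifts of $\bR^d$ and, with a change of periods, under $\Theta$.

An \emph{observable} is a finite sum of functions of the form $\fZ\mapsto(Z^1_{\tau_1}\otimes\dots\otimes Z^1_{\tau_m})(\Psi)$, with $\Psi$ smooth and compactly supported. It is an \emph{identity} if it vanishes at $L(h)$ for all smooth $h$, periodic or not.

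\begin{lemma}\label{lem:identity}
Identities vanish on geometric models.
\end{lemma}

\begin{proof}
Let $O$ be an identity. By \eqref{eq:R}, $\partial_\gamma O:=\frac{\dd}{\dd t}O\circ R^{\exp t\gamma}|_{t=0}$ is an observable. Its value at $L(h)$ is a sum over the subtrees $A$ of the factors of $O$. In each term, the functions $h_a$ with $a\in A$ are deleted, and $\bigotimes_{e\in A}K_e(z_e)$ is replaced by the distribution supported at the origin which maps the monomial $y^k$ of $A$ to $\gamma(A^k)$. It suffices to show that $\partial_\gamma O$ is an identity for $\gamma\in\kh_n$. Indeed, so is then the finite sum $O\circ R^{\exp\gamma}=\sum_j\partial_\gamma^jO/j!$, hence so is $O\circ R^\eta$ for all $\eta\in H$, and we conclude by continuity.

Let $p$ be resonant and $q=\lambda^{-1}\cdot p$. Since $O\circ L$ is polynomial, it also vanishes on complex noises. Thus the coefficient of $t_1\cdots t_n$ in $O(L(h+\sum_it_ie^{\ii q_i\cdot x}\mathbf e_{l_i}))$ is zero. It is a sum over the placements of the $n$ waves on noise edges, and we expand it as $\lambda\to0$.

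If the waves are not all in the same factor, some factor has nonzero total frequency. Integration by parts in its root variable, at fixed $z$, shows that the term is $O(\lambda^\infty)$. Otherwise the waves span a proper subtree $A$ of level $n$, and their product is $\prod_{e\in A}e^{-\ii q_e\cdot z_e}$ with all $q_e\neq0$. The term is the pairing of $\bigotimes_{e\in A}e^{-\ii q_e\cdot z_e}K_e(z_e)$ with a smooth function which does not depend on $\lambda$. Write this pairing in Fourier variables and apply Taylor's formula to the symbols $\widehat K_e$ at $q_e$. This gives an asymptotic expansion to all orders in derivatives of the Dirac mass, in which $\widehat K_e$ may be replaced by $m_e$.

After summing over the placements on $A$, the resulting series maps $y^k$ to $\cA_{A^k}(q,l)$. By \eqref{eq:hom}, for $w<0$ the coefficient of $\lambda^{w-\sum_i\alpha_{l_i}}$ in the whole expansion is $\partial_\gamma O(L(h))$, where $\gamma$ is the restriction of $\sigma\mapsto\cA_\sigma(p,l)$ to degree $w$. Every coefficient vanishes, and we take real and imaginary parts.
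\end{proof}

The next lemma says that the integral of a null combination is determined by trees of lower level.

\begin{lemma}[Conservation laws]\label{lem:cons}
Let $\sigma=\sum_jc_j\tau_j^{k_j}$ be a homogeneous null combination of level $n$. For every geometric $\fZ$ and every smooth $\varphi$ supported in the unit ball,
\begin{equation}\label{eq:cons}
\frac1n\sum_jc_j\sum_{a}Z^1_{\tau_j}\big(y^{k_j}\varphi(x_a)\big)=\sum_j\sum_{C\neq\emptyset}\Big(\bigotimes_{\tau'\in\tau_j\setminus C}Z^1_{\tau'}\Big)(\Psi_{j,C}),
\end{equation}
where $a$ runs over the noise edges of $\tau_j$. The $\Psi_{j,C}$ are independent of $\fZ$, are supported in a fixed ball, and satisfy $\|\Psi_{j,C}\|_{C^r}\lesssim\|\varphi\|_{C^r}$ for every $r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:identity} we may take $\fZ=L(h)$. Let $l_1,\dots,l_n$ be the noise types of $\sigma$, and let $\varphi_1,\dots,\varphi_n$ be supported in the ball of radius $N+2$. Take a lattice $\Gamma=\ell\bZ^d$ with $\ell$ large, its dual $\Gamma^*=(2\pi/\ell)\bZ^d$, and $\chi\in C_c^\infty$ with $\sum_{w\in\Gamma}\chi(\cdot-w)=1$. Choose $\omega_1,\dots,\omega_n\in\bR^d$ with sum zero and no other nonempty partial sum in $\Gamma^*$. The function
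\[
f_i=\sum_{w\in\Gamma}e^{\ii\omega_i\cdot w}(\varphi_ih_{l_i})(\cdot-w)
\]
has a rapidly convergent Fourier series with frequencies in $\omega_i+\Gamma^*$.

Evaluate $\sigma$ with $f_1,\dots,f_n$ placed on the noise edges in all type-preserving ways. To do so, expand $y^{k_j}$ in monomials in the $z_e$, and use the multiplier $(\ii\partial)^bm_e$ in place of convolution with $z^bK_e$. The choice of the $\omega_i$ ensures that no multiplier is evaluated at zero. The result is $\Gamma$-periodic. Its mean is a sum of multiples of $\cA_\sigma(p,l)$ with $p$ resonant, so its integral against $\chi$ vanishes.

On functions with frequencies in $\omega+\Gamma^*$, where $\omega\notin\Gamma^*$, the multiplier $(\ii\partial)^bm_e$ acts as
\[
f\mapsto(z^bK_e)*f+S*(\chi f),\qquad S(z)=\ell^{-d}\sum_{p\in\omega+\Gamma^*}(\ii\partial)^b(m_e-\widehat K_e)(p)\,e^{\ii p\cdot z},
\]
and $S$ is smooth. Insert this on every edge, and let $C$ be the set of edges where the second term is chosen. The root of each piece of $\tau_j\setminus C$ now carries a factor $\chi$. A piece has diameter at most $N$, so for large $\ell$ all its noises come from the same $w\in\Gamma$, and only finitely many $w$ contribute. Shifting the variables of each piece by its $w$, we see that the terms with $C\ne\emptyset$ have the form of the right side of \eqref{eq:cons}.

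For $C=\emptyset$ the phases cancel and the shifts of $\chi$ add up to $1$. What remains is $\sum_jc_jZ^1_{\tau_j}(y^{k_j}\prod_i\varphi_i(x_{a_i}))$, summed over the type-preserving bijections $i\mapsto a_i$. Take one $\varphi_i$ equal to $\varphi$ and the others equal to $1$ on the ball of radius $N+1$, and sum over $i$. This gives a positive multiple of the left side of \eqref{eq:cons}.
\end{proof}

If $g\in G_n$, then $R^g$ does not change the components of level less than $n$. For $\tau$ proper of level $n$, \eqref{eq:R} reads
\begin{equation}\label{eq:Rtop}
(R^g\fZ)^\mu_\tau(\Phi)=Z^\mu_\tau(\Phi)+\sum_k\frac{g(\tau^k)}{k!}\int\partial^k\Phi(x,\dots,x)\,\dd x\,.
\end{equation}
Thus $R^g$ adds the constant $g(\sigma)$ to the moment $P^\mu_\sigma$. If $\fZ$ is geometric, the two sides of \eqref{eq:cons} for $R^g\fZ$ differ by $g(\sigma)\int\varphi$. This reduces the study of $\cM$ to that of $\Mg$.

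\begin{lemma}\label{lem:comp}
If $R^{g_j}L(h_j)\to\fZ$, then $\fZ\in R^f\Mg$ for some $f\in G$ which depends only on the sequence $(g_j)$. Distinct cosets $fH$ give disjoint sets $R^f\Mg$.
\end{lemma}

\begin{proof}
Suppose that $R^{g_j}\fZ_j\to\fZ$ with $g_j\in G_n$ and $\fZ_j$ geometric. This holds initially with $n=2$. On $\cP_n$, write $g_j=\gamma_j+\gamma_j'$, with $\gamma_j\in\kh_n$ and $\gamma'_j$ vanishing on $\cB_n$. Both sides of \eqref{eq:cons} are continuous, so $\gamma_j'(\sigma)=g_j(\sigma)$ converges for every null $\sigma$. Hence $\gamma'_j$ has a limit $\gamma'$. Now $\tilde g_j=\exp(-\gamma'_j)\,g_j\exp(-\gamma_j)$ belongs to $G_{n+1}$, and
\[
R^{\tilde g_j}\big(R^{\exp\gamma_j}\fZ_j\big)\to R^{\exp(-\gamma')}\fZ .
\]
We iterate until $G_{n+1}$ is trivial, and take for $f$ the product of the successive $\exp\gamma'$.

If $f\notin H$, multiplication on the right by elements of $H$ turns it, level by level, into some $g\in G_n$ whose restriction to $\cP_n$ is not in $\kh_n$. Every element of $R^f\Mg=R^g\Mg$ then violates \eqref{eq:cons}, so this set is disjoint from $\Mg$.
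\end{proof}

We call the sets $R^f\Mg$ the \emph{components} of $\cM$. They are closed and invariant under translations.

\subsection{A uniform implicit function lemma}

We record the standard form of the implicit function theorem that we need. Working with holomorphic maps means that only a bound on the map has to be checked.

\begin{lemma}\label{lem:ift}
Given $C,R>0$ there is $R'\in(0,R]$ with the following property. Let $E,E'$ be complex Banach spaces and let $F\colon B_E(R)\times B_{E'}(R)\to E$ be holomorphic and bounded by $C$, with $F(0,0)=0$ and $\partial_bF(0,0)=0$. Then $b=F(b,w)$ has a holomorphic solution $b\colon B_{E'}(R')\to B_E(R)$ with $b(0)=0$ and $\partial_wb(0)=\partial_wF(0,0)$. If $F$ is real for real arguments, so is $b$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, $\|\partial_bF(b,w)\|\leq C'(\|b\|+\|w\|)$ and $\|F(0,w)\|\leq C'\|w\|$ on the closed balls of radius $R/2$, where $C'\geq1$ depends only on $C$ and $R$. Let $R''=\min(R/2,1/(4C'))$ and $R'=R''/(2C')$. For $\|w\|<R'$, the map $F(\cdot,w)$ is a $\frac12$-contraction of the closed ball of radius $R''$. Its iterates starting from $0$ are holomorphic in $w$ and converge uniformly. Differentiating the equation gives $\partial_wb(0)$.
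\end{proof}

\section{Convergence of renormalised translations}\label{sec:3}

We rescale so that the control oscillates at scale $1$. The original unit scale becomes a large number $\Lambda$. The scales below $1$ are handled by \eqref{eq:T} and \eqref{eq:R}, and the task is to obtain bounds at the scales $1\leq\mu\leq\Lambda$. All constants in this section, including the values of $r$, are independent of $\Lambda$.

\subsection{A priori estimates at large scales}

Fix $\kappa>0$ such that no tree with shape in $\cS$ has degree in $(0,\kappa]$, and set
\[
\theta=\kappa/N^2,\qquad\kappa_n=\kappa-nN\theta\geq0\qquad(0\leq n\leq N).
\]
Fix $M$ with $M>\kappa-|\sigma|$ for all trees $\sigma$. Fix also a real $\varrho\in C_c^\infty(\bR^d)$ of integral $1$ with $\int x^k\varrho=0$ for $0<|k|\le M$.

We consider two flows $\fW,\overline\fW$, possibly complex, all of whose shifts and rescalings satisfy \eqref{eq:cons}. We assume that
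\begin{equation}\label{eq:standing}
\cN^1_\tau(\fW)\lesssim1,\qquad\cN^\mu_\tau(\overline\fW)\lesssim\mu^\theta\qquad(\tau\in\cS,\ 1\leq\mu\leq\Lambda).
\end{equation}
Let $D=\fW-\overline\fW$ and denote its moments by $p^\mu_\sigma$. The property to be propagated is
\begin{equation}\label{eq:Hn}
\cN^\mu_\tau(D)\lesssim\mu^{-\kappa_n}\qquad\text{for }n(\tau)\leq n,\ 1\leq\mu\leq\Lambda.\tag{$\mathrm H_n$}
\end{equation}
It is trivial for $n=0$. The obstruction to it at level $n$ is measured by the smooth functions
\begin{equation}\label{eq:E}
E_\sigma=\varrho*p^1_\sigma+\sum_{1\leq\nu<\Lambda}\varrho^\nu_0*(p^{2\nu}_\sigma-p^\nu_\sigma),\qquad\sigma\in\cP_n.
\end{equation}

\begin{lemma}\label{lem:apriori}
Assume \eqref{eq:standing} and $(\mathrm H_{n-1})$. Then, for $\sigma\in\cP_n$, $1\le\nu<\Lambda$ and $1\leq\mu\leq\Lambda$,
\begin{equation}\label{eq:apriori}
\|p^{2\nu}_\sigma-p^\nu_\sigma\|_\nu\lesssim\nu^{|\sigma|-\kappa_n},\qquad|E_\sigma|\lesssim1,\qquad\|p^\mu_\sigma-E_\sigma\|_\mu\lesssim\mu^{|\sigma|-\kappa_n}.
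\end{equation}
Moreover, \eqref{eq:Hn} holds if and only if, for all $\sigma\in\cB_n$,
\begin{equation}\label{eq:criterion}
\|p^\mu_\sigma\|_\mu\lesssim\mu^{|\sigma|-\kappa_n},\qquad1\leq\mu\leq\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be proper of level $n$. By \eqref{eq:cut}, $W^{2\nu}_\tau-W^\nu_\tau$ is a sum of products of at most $N+1$ pieces of lower level. On these pieces both flows have $\cN^\nu\lesssim\nu^\theta$. Replacing $\fW$ by $\overline\fW$ one factor at a time, we get
\begin{equation}\label{eq:incr}
\|D^{2\nu}_\tau-D^\nu_\tau\|_\nu\lesssim\nu^{|\tau|-\kappa_{n-1}+N\theta}=\nu^{|\tau|-\kappa_n}.
\end{equation}
This gives the first bound in \eqref{eq:apriori}, and the second follows since $|\sigma|<0$. For the third, write
\[
p^\mu_\sigma-E_\sigma=(1-\varrho\,*)p^1_\sigma+\sum_{1\le\nu<\mu}(1-\varrho^\nu_0\,*)(p^{2\nu}_\sigma-p^\nu_\sigma)-\sum_{\mu\leq\nu<\Lambda}\varrho^\nu_0*(p^{2\nu}_\sigma-p^\nu_\sigma)
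\]
and test at scale $\mu$. By the vanishing moments of $\varrho$, the first term is $O(\mu^{-M})$ and those of the first sum are $O((\nu/\mu)^M\nu^{|\sigma|-\kappa_n})$. Those of the second sum are $O(\nu^{|\sigma|-\kappa_n})$. Both sums are dominated by $\nu\sim\mu$.

Clearly \eqref{eq:Hn} implies \eqref{eq:criterion}. For the converse, note that $|\tau|+j_\tau>\kappa$. Hence \eqref{eq:telescope} with $\nu_0=1$ and \eqref{eq:incr} give, for the remainder in \eqref{eq:taylor},
\begin{equation}\label{eq:flat}
|D^\mu_\tau((\Phi')^\mu_x)|\lesssim\mu^{|\tau|-\kappa_n}.
\end{equation}
We extend \eqref{eq:criterion} to all of $\cP_n$ by downward induction on the degree. It suffices to treat a homogeneous null combination $\sigma$. Apply \eqref{eq:cons} to both flows, centred at $x$ and rescaled by $\Theta_{1,\mu}$, and subtract. The right side involves only lower levels, so it is $O(\mu^{-\kappa_n})$ as in \eqref{eq:incr}. On the left side, expand $y^{k_j}\varphi(x_a)$ by \eqref{eq:taylor}. The leading terms add up to $\mu^{-|\sigma|}p^\mu_\sigma(\varphi^\mu_x)$. The other polynomial terms are multiples of $\mu^{-|\sigma'|}p^\mu_{\sigma'}((\partial^b\varphi)^\mu_x)$, with $\sigma'\in\cP_n$ and $|\sigma'|=|\sigma|+|b|>|\sigma|$. They are $O(\mu^{-\kappa_n})$ by induction, and so is the remainder by \eqref{eq:flat}. This proves \eqref{eq:criterion} for $\sigma$.

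Now \eqref{eq:taylor} and \eqref{eq:flat} give \eqref{eq:Hn} for proper shapes, and \eqref{eq:hull} gives it for the others.
\end{proof}

\subsection{Construction of the control}\label{sec:control}

We first choose the frequencies. By the definition of $\cB_n$, we can associate with each $j\in\cB_n$ a resonant $p_j=(p_{j,1},\dots,p_{j,n})$, types $l_j$ and a phase $c_j\in\{1,\ii\}$ such that the matrix
\[
M_n=\big(\operatorname{Re}(c_j\,\cA_\sigma(p_j,l_j))\big)_{\sigma,j\in\cB_n}
\]
is invertible. For $n=1$ we have $p_{j,1}=0$ and $c_j=1$. The vectors $p_{j,i}$ with $i\geq2$ are free parameters, and invertibility is an open condition. By \eqref{eq:hom}, it is also preserved by dyadic dilations. After a small perturbation and a dilation, we may thus assume the following, for all levels together:
\begin{equation}\label{eq:nonres}
\begin{gathered}
\text{the vectors $p_{j,i}$, $i\geq2$, lie in $2\pi\bZ^d$ and satisfy no nontrivial}\\
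\text{linear relation with integer coefficients in $[-N,N]$.}
\end{gathered}
\end{equation}
The background oscillation contains all these frequencies, leaving out the first one of each $p_j$:
\[
h_*(x)=\sum_{n\ge2}\ \sum_{j\in\cB_n}\ \sum_{i=2}^n2\cos(p_{j,i}\cdot x)\,\mathbf e_{l_{j,i}}.
\]

\begin{lemma}\label{lem:base}
There is $\eta\in H$ such that $\fW=R^\eta L(h_*)$ and $\overline\fW=L(0)$ satisfy \eqref{eq:Hn} on $\bR^d$, for all $n\leq N$ and uniformly in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $(\mathrm H_{n-1})$ holds for some $\eta\in H$, and let $\sigma\in\cB_n$. The moment $p^\mu_\sigma$ is a trigonometric polynomial with a fixed finite set of frequencies, and its coefficients grow at most polynomially in $\mu$. Tested at scales comparable to $\mu$, it therefore differs from its mean $c^\mu_\sigma$ by $O(\mu^{-M})$, if $r$ is large. By the first bound in \eqref{eq:apriori}, $c^\mu_\sigma$ has a limit $c_\sigma$ and $\|p^\mu_\sigma-c_\sigma\|_\mu\lesssim\mu^{|\sigma|-\kappa_n}$.

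If $n=1$, then $c_\sigma=0$. Otherwise, take $\gamma\in\kh_n$ with $\gamma(\sigma)=-c_\sigma$ on $\cB_n$, and replace $\eta$ by $\exp(\gamma)\eta$. By \eqref{eq:Rtop}, this subtracts $c_\sigma$ from $p_\sigma^\mu$ and leaves the lower levels unchanged. Lemma~\ref{lem:apriori} gives \eqref{eq:Hn}.
\end{proof}

From now on $\eta$ denotes this element. The next proposition is the main step.

\begin{proposition}\label{prop:control}
There are $\varepsilon_0,\Lambda_0,C>0$ with the following property. Let $\Lambda\geq\Lambda_0$. Let the geometric models $\fZ,\fY$ and the closed set $\kK$ have periods $\Lambda^{s_i}$ in the periodic coordinates. Suppose that on the $C\Lambda$-neighbourhood of $\kK$, for all $\tau\in\cS$ with $n(\tau)\geq1$,
\begin{equation}\label{eq:small}
\cN^\mu_\tau(\fZ)\leq1\quad(\mu\leq1),\qquad\cN^\mu_\tau(\fY)\leq\max(1,\mu^\theta)\quad(\mu\leq\Lambda).
\end{equation}
Then there is a smooth $h$ with the same periods such that, on $\kK$,
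\[
\cN^\mu_\tau\big(R^\eta T_h(\varepsilon_0\bullet\fZ)-\varepsilon_0\bullet\fY\big)\leq C\qquad(\tau\in\cS,\ \mu\leq\Lambda).
\]
\end{proposition}

\begin{proof}
For complex $|\varepsilon|\leq1$ and complex smooth functions $u_j$, consider
\[
h=h_*+\sum_{n\geq1}\sum_{j\in\cB_n}u_j(x)\operatorname{Re}\big(c_je^{\ii p_{j,1}\cdot x}\big)\mathbf e_{l_{j,1}},\qquad\fW=R^\eta T_h(\varepsilon\bullet\fZ),\qquad\overline\fW=\varepsilon\bullet\fY.
\]
These flows are geometric for $\varepsilon>0$ and real $u$. They are polynomial in $(\varepsilon,u)$, so they satisfy the conservation laws for all values of the parameters. They satisfy \eqref{eq:standing} as long as $u$ and its derivatives stay bounded. Let $E_n=(E_\sigma)_{\sigma\in\cB_n}$ be given by \eqref{eq:E}. At $(\varepsilon,u)=0$ we are in the situation of Lemma~\ref{lem:base}, and Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:E0}
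\|E_\sigma(0)\|_\mu\lesssim\mu^{|\sigma|-\kappa_n},\qquad 1\le\mu\le\Lambda.
\end{equation}

\emph{Step 1: linearisation.} We write $\operatorname{Op}(S)$ for the Fourier multiplier with symbol $S$. Let $\sigma\in\cB_n$, and let $j$ have level at least $n$. For $\varepsilon=0$ we have $\fW=R^\eta L(h)$. The derivative of $p^\mu_\sigma$ with respect to $u_j$ at the origin is thus a finite sum $\sum_qe^{\ii q\cdot x}\operatorname{Op}(S^\mu_q)$. Each $q\in2\pi\bZ^d$ is the sum of $\pm p_{j,1}$ and of at most $n-1$ frequencies of $h_*$, and of fewer than $n-1$ in the terms which contain a counterterm. The symbols $S^\mu_q(\zeta)$ are smooth, and for bounded $\zeta$ they and their derivatives grow at most polynomially in $\mu$.

Since $p_{j,1}=-\sum_{i\geq2}p_{j,i}$, condition \eqref{eq:nonres} shows that $q=0$ requires each $\pm p_{j,i}$, $i\ge2$, to occur with the sign of $\pm p_{j,1}$. This is impossible if $j$ has level greater than $n$. If $j$ has level $n$, these frequencies use up all the other noise edges, and
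\[
S^\mu_0(\zeta)=\tfrac12c_j\,\cA^\mu_\sigma\big((\zeta+p_{j,1},p_{j,2},\dots,p_{j,n}),l_j\big)+\tfrac12\bar c_j\,\cA^\mu_\sigma\big((\zeta-p_{j,1},-p_{j,2},\dots,-p_{j,n}),l_j\big).
\]
For small $\zeta$ no edge of $\sigma$ carries the frequency zero, so $S_0^\mu$ converges rapidly as $\mu\to\infty$, with all its derivatives.

The derivative of $E_\sigma$ with respect to $u_j$ is $\sum_qe^{\ii q\cdot x}\operatorname{Op}(S_q)$, where
\[
S_q(\zeta)=\widehat\varrho(q+\zeta)S^1_q(\zeta)+\sum_{1\leq\nu<\Lambda}\widehat\varrho\big(\nu\cdot(q+\zeta)\big)\big(S^{2\nu}_q-S^\nu_q\big)(\zeta).
\]
On a fixed neighbourhood of $0$, all derivatives of $S_q$ are bounded uniformly in $\Lambda$. For $q\neq0$ this follows from the decay of $\widehat\varrho$, and for $q=0$ from the convergence of $S_0^\mu$. Let $M^\Lambda_n(\zeta)$ be the matrix of the symbols $S_0(\zeta)$, indexed by $\sigma,j\in\cB_n$. The sum telescopes at $\zeta=0$, so $M^\Lambda_n(0)\to M_n$ as $\Lambda\to\infty$. For $\Lambda\geq\Lambda_0$, the matrices $M^\Lambda_n(\zeta)$ are therefore uniformly invertible on a fixed neighbourhood of $0$, contained in the unit ball.

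Choose real, even, smooth functions $\vartheta,\tilde\vartheta$ supported in this neighbourhood, with $\vartheta=1$ near $0$ and $\tilde\vartheta=1$ on the support of $\vartheta$. We parametrise the controls by bounded measurable functions $b_n\colon\bR^d\to\mathbb C^{\cB_n}$, with the given periods, through
\[
(u_j)_{j\in\cB_n}=\operatorname{Op}\big(\tilde\vartheta\,(M^\Lambda_n)^{-1}\big)b_n.
\]
Every derivative of $u$ is bounded by a multiple of $\|b\|_\infty$. Real $b$ gives real $u$, since $M^\Lambda_n(-\zeta)=\overline{M^\Lambda_n(\zeta)}$. The derivative of $E_n$ at the origin with respect to $b_{\geq n}=(b_n,\dots,b_N)$ is now
\begin{equation}\label{eq:lin}
\cL_nb_{\geq n}=\operatorname{Op}(\tilde\vartheta)b_n+\cH_nb_{\geq n}.
\end{equation}
Here $\cH_n$ collects the terms with $q\neq0$. It is uniformly bounded on $L^\infty$, and the Fourier transform of $\cH_nb_{\geq n}$ vanishes on the unit ball.

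\emph{Step 2: solving level by level.} Choose periodic sets
\[
\kK_0\supset\kK_1'\supset\kK_1\supset\dots\supset\kK'_N\supset\kK_N=\kK,
\]
each being the neighbourhood of the next of radius a large fixed multiple of $\Lambda$. We take $C$ so large that \eqref{eq:small} holds on such a neighbourhood of $\kK_0$. We claim that for each $n$ there is $R_n\in(0,1]$, independent of $\Lambda,\kK,\fZ,\fY$, and a holomorphic map
\[
(\varepsilon,b_{>n})\mapsto(b_1,\dots,b_n)
\]
on the ball of radius $R_n$, with the following properties. It is bounded by $1$ and real for real arguments. It vanishes at the origin, together with its derivative in $b_{>n}$. With these values of $b_1,\dots,b_n$, property \eqref{eq:Hn} holds on $\kK_n$, uniformly over the ball.

There is nothing to prove for $n=0$. Assume the claim for $n-1$ and substitute the values of $b_1,\dots,b_{n-1}$. Then $E_n$ becomes a holomorphic function of $(\varepsilon,b_{\geq n})$ with values in $L^\infty(\kK'_n)$. It is uniformly bounded by \eqref{eq:apriori}. Its derivative in $b_{\geq n}$ at the origin is still $\cL_n$, since that of $b_1,\dots,b_{n-1}$ is zero. Hence
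\[
Q(\varepsilon,b_{\geq n})=\mathbf 1_{\kK'_n}\big(E_n(\varepsilon,b_{\geq n})-E_n(0)-\cL_nb_{\geq n}\big)
\]
is holomorphic and uniformly bounded in $L^\infty(\bR^d)$, and it vanishes at the origin together with its derivative in $b_{\geq n}$. Lemma~\ref{lem:ift} solves the equation
\[
b_n=-\operatorname{Op}(\vartheta)\,Q(\varepsilon,b_n,b_{>n})
\]
on a ball of uniform radius $R_n$. It gives all the required properties except \eqref{eq:Hn}.

The solution satisfies $\operatorname{Op}(\tilde\vartheta)b_n=b_n$. By \eqref{eq:lin}, we thus have on $\kK'_n$
\[
E_n=E_n(0)+\operatorname{Op}(1-\vartheta)Q+\cH_nb_{\geq n}.
\]
The last two terms are uniformly bounded functions on $\bR^d$ whose Fourier transforms vanish on a fixed neighbourhood of $0$. Their norms $\|\cdot\|_\mu$ are $O(\mu^{-M})$ if $r$ is large. With \eqref{eq:E0} and the last bound in \eqref{eq:apriori}, this gives \eqref{eq:criterion}, and hence \eqref{eq:Hn} on $\kK_n$. The claim is proved.

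For $n=N$ the only remaining parameter is $\varepsilon$, and we take $\varepsilon_0=R_N/2$. The control $h$ is real, and $(\mathrm H_N)$ is the desired bound for $1\leq\mu\leq\Lambda$. For $\mu\leq1$ the bound follows from \eqref{eq:T}, \eqref{eq:R} and \eqref{eq:small}, since each derivative of $h$ is uniformly bounded.
\end{proof}

\subsection{Proof of the main theorem}

We return to the original scale. Define $\eta_{\delta,\lambda}=\Theta_{\delta,\lambda}^{-1}\eta\in H$, that is,
\[
\eta_{\delta,\lambda}(\sigma)=\delta^{n(\sigma)}\lambda^{|\sigma|}\eta(\sigma).
\]
This one family of renormalisations serves for all pairs of geometric models.

\begin{theorem}\label{thm:geo}
Let $\fZ,\fY\in\Mg$, let $\kK$ be compact and let $\delta\in(0,1]$. For every sufficiently small $\lambda$ there is a smooth $h$ such that, on $\kK$,
\[
\sup_{\mu\leq1}\cN^\mu_\tau\big(R^{\eta_{\delta,\lambda}}T_h\fZ-\fY\big)\leq C\delta\qquad(\tau\in\cS).
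\]
The constant $C$ and the order $r$ depend only on the structure and the kernels.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:control} with $\Lambda=1/\lambda$ to $\Theta_{\delta\varepsilon_0,\lambda}\fZ$, $\Theta_{\delta\varepsilon_0,\lambda}\fY$ and the dilated periodisation of $\kK$. By \eqref{eq:little}, there is $\mu_0$ such that $\cN^\nu_\tau(\fZ)$ and $\cN^\nu_\tau(\fY)$ are at most $(\delta\varepsilon_0)^{n(\tau)}$ for $\nu\leq\mu_0$ and $n(\tau)\ge1$, on the $C$-neighbourhood of $\kK$. By \eqref{eq:rescale}, this gives \eqref{eq:small} for $\mu\leq\mu_0/\lambda$. For $\mu_0/\lambda<\mu\leq\Lambda$, the quantity $\cN^\mu_\tau(\Theta_{\delta\varepsilon_0,\lambda}\fY)$ is bounded independently of $\lambda$, while $\mu^\theta\geq(\mu_0/\lambda)^\theta$. Thus \eqref{eq:small} holds for small $\lambda$.

Since $\varepsilon_0\bullet\Theta_{\delta\varepsilon_0,\lambda}=\Theta_{\delta,\lambda}$, undoing $\Theta_{\delta,\lambda}$ in the conclusion gives the bound $C\delta^{n(\tau)}$. For $n(\tau)=0$ the difference is zero.
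\end{proof}

\begin{remark}
The proof gives a rate. Suppose that $\cN^\mu_\tau(\fZ)+\cN^\mu_\tau(\fY)\lesssim\mu^{\varkappa n(\tau)}$ for $\mu\le1$, with $0<\varkappa\le\theta/N$. This says that both are models for the larger degrees $\alpha_l+\varkappa$. Then \eqref{eq:small} holds as soon as $\delta\geq C'\lambda^{\varkappa}$, so that a control oscillating at scale $\lambda$ achieves the error $O(\lambda^\varkappa)$.
\end{remark}

We can now give the full version of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}[(i)]
\item For all $\fZ,\fY\in\cM$ there are smooth $h_j$ and $g_j\in G$ with $R^{g_j}T_{h_j}\fZ\to\fY$. If $\fZ$ and $\fY$ lie in the same component $R^f\Mg$, one can take $g_j\in fHf^{-1}$.
\item In each component, the models $\fZ$ whose orbit $\{T_h\fZ\colon h\text{ smooth}\}$ is dense in that component form a dense $G_\delta$ set.
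\item Suppose that for each $g\in H$ the model $R^gL(0)$ is a limit of canonical models of $\bZ^d$-periodic functions. Then the orbit of every $\fZ\in\cM$ is dense in its component. If all coordinates are periodic, this condition is also necessary.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:comp}, $\fZ=R^f\fZ'$ and $\fY=R^{f'}\fY'$ with $\fZ',\fY'$ geometric. Apply Theorem~\ref{thm:geo} with $\delta\to0$ and compact sets exhausting $\bR^d$. By Lemma~\ref{lem:flow}, we obtain $\eta_j\in H$ and $h_j$ with $R^{\eta_j}T_{h_j}\fZ'\to\fY'$. Take $g_j=f'\eta_jf^{-1}$.

Since $R^f$ is a homeomorphism commuting with translations, it suffices to prove (ii) and (iii) in $\Mg$.

(ii) Let $U,U'\subset\Mg$ be open and nonempty. Apply Theorem~\ref{thm:geo} to $\fZ=L(0)$, once with a target in $U$ and once with a target in $U'$, using the same $\delta$ and $\lambda$. This gives $R^{\eta_{\delta,\lambda}}L(h)\in U$ and $R^{\eta_{\delta,\lambda}}L(h')\in U'$, and these two models are translates of each other. Thus the open set $\bigcup_hT_hU'$ is dense. Intersect these sets over a countable base and use Baire's theorem.

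(iii) Since $R^\eta L(0)$ is a limit of periodic canonical models, there is a $\bZ^d$-periodic $h_0$ with $\cN^\mu_\tau(R^{\eta^{-1}}L(h_0))\leq\frac12\varepsilon_0^{n(\tau)}$ on $\bR^d$, for $\mu\leq1$ and $n(\tau)\geq1$. In the setting of Theorem~\ref{thm:geo}, put
\[
\fZ'=R^{\eta^{-1}}T_{h_0}\Theta_{\delta,\lambda}\fZ.
\]
As $\lambda\to0$, the model $\Theta_{\delta,\lambda}\fZ$ tends to $L(0)$ at the scales $\mu\leq1$, uniformly on the dilate of any compact set. The continuity of $R^{\eta^{-1}}T_{h_0}$ is uniform in space, since $h_0$ is periodic. Hence $\varepsilon_0^{-1}\bullet\fZ'$ satisfies the first condition in \eqref{eq:small} for small $\lambda$, and it can replace $\Theta_{\delta\varepsilon_0,\lambda}\fZ$ in the proof of Theorem~\ref{thm:geo}. As $R^\eta T_h\fZ'=T_{h+h_0}\Theta_{\delta,\lambda}\fZ$, the conclusion of that theorem now holds without renormalisation. For the necessity, consider the orbit of $L(0)$.
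\end{proof}

\section{Applications to support theorems}\label{sec:4}

Theorem~\ref{thm:main} has the following consequence for closed invariant sets.

\begin{corollary}\label{cor:closed}
Let $\cF\subset\Mg$ be nonempty and closed, and suppose that $T_h\cF\subset\cF$ for all $h$ in a dense subset of $C^\infty$. Then $\bigcup_{g\in H}R^g\cF$ is dense in $\Mg$. In particular, $\cF=\Mg$ if and only if $\cF$ is invariant under $H$. Under the condition of Theorem~\ref{thm:main}(iii), one always has $\cF=\Mg$.
\end{corollary}

\begin{proof}
Since $h\mapsto T_h\fZ$ is continuous and $\cF$ is closed, $\cF$ is stable under all smooth translations. Apply parts (i) and (iii) of Theorem~\ref{thm:main} to any $\fZ\in\cF$.
\end{proof}

\subsection*{Quasi-invariant noises}

We call a random distribution $\xi$ \emph{quasi-invariant} if the law of $\xi+h$ is absolutely continuous with respect to that of $\xi$, for all $h$ in a dense subset of $C^\infty$. Examples are Gaussian noises whose Cameron--Martin space contains the test functions, and series $\sum_n\zeta_nf_n$ where the $\zeta_n$ are independent with positive densities and the $f_n$ span a dense subspace of $C^\infty$. The property is preserved by adding any independent random distribution.

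\begin{corollary}\label{cor:support}
Let $\xi$ be quasi-invariant, let $(\varrho_j)$ be a compactly supported smooth approximation of the identity, and let $g_j\in G$ be deterministic. Suppose that $R^{g_j}L(\varrho_j*\xi)\to\fZ$ in probability. Then there is a deterministic $f\in G$ such that the support $\cF$ of the law of $\fZ$ satisfies
\[
\overline{\bigcup_{g\in fHf^{-1}}R^g\cF}=\overline{\{R^gL(h)\colon g\in fH,\ h\text{ smooth}\}}\,.
\]
Moreover, $\cF$ is stable under all smooth translations.
\end{corollary}

\begin{proof}
A deterministic subsequence converges almost surely. By Lemma~\ref{lem:comp}, $\cF\subset R^f\Mg$ for a deterministic $f$, and $\cF\ne\emptyset$ because $\cM$ is Polish. Write $\fZ(\xi)$ for the limit along this subsequence. For smooth $h$,
\[
R^{g_j}L(\varrho_j*(\xi+h))=T_{\varrho_j*h}R^{g_j}L(\varrho_j*\xi),
\]
so that $\fZ(\xi+h)=T_h\fZ(\xi)$ almost surely. For a dense set of $h$, the law of $T_h\fZ$ is therefore absolutely continuous with respect to that of $\fZ$, which gives $T_h\cF\subset\cF$. We conclude by Corollary~\ref{cor:closed} applied to $R^{f^{-1}}\cF$.
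\end{proof}

Composing with any continuous solution map gives a Stroock--Varadhan theorem for the family of solutions indexed by the constants in $fHf^{-1}$. The union of their supports has the same closure as the set of solutions driven by smooth controls, with counterterms in $fH$.

\subsection*{Generalised KPZ equations}

Let $d\geq2$, and consider on $[0,T]\times\bT^{d-1}$ the system
\begin{equation}\label{eq:gkpz}
(\partial_t-\Delta)u=\Gamma(u)(\nabla u,\nabla u)+b(u)+V(u)\,\xi,\qquad u(0)=u_0,
\end{equation}
with $u$ valued in $\bR^m$ and with $\Gamma,b,V,u_0$ smooth. We use the parabolic scaling and a standard truncation of the heat kernel, even in space. The noises have an irrational degree $\alpha\in(-2,-1)$, which may be arbitrarily close to the critical value $-2$. In the usual rule, a node carries any number of undifferentiated kernel edges, and either one noise or at most two edges with one spatial derivative. Assumption~\ref{ass} holds.

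The spatial reflection $\iota(t,x)=(t,-x)$ multiplies a tree by a sign, given by the parity of its number of spatial derivatives and decorations. We call $g\in G$ \emph{even} if it vanishes on the trees with sign $-1$. This is the case for the BPHZ constants of a smooth noise with reflection-invariant law. Let $\cM_{\mathrm{ev}}$ be the closure of the models $R^gL(h)$ with $g$ even.

\begin{theorem}\label{thm:gkpz}
Suppose that $V(u)$ is surjective for every $u$. Let $\fZ\in\cM_{\mathrm{ev}}$, let $\epsilon>0$, and let $w\colon[0,T]\times\bT^{d-1}\to\bR^m$ be continuous with $w(0)=u_0$. Then there is a smooth $h$ such that the solution $u$ of \eqref{eq:gkpz} driven by $T_h\fZ$ exists on $[0,T]$ and satisfies $\|u-w\|_\infty<\epsilon$.
\end{theorem}

\begin{proof}
\emph{Step 1: the renormalisations can be taken even.} The reflection preserves null combinations, and hence $\kh_n$. It also preserves the space of functions vanishing on $\cB_n$. Thus the element $f$ constructed in Lemma~\ref{lem:comp} is even if the $g_j$ are.

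In Section~\ref{sec:control}, we may require \eqref{eq:nonres} for the family of all $p_{j,i}$ and $\iota p_{j,i}$, $i\geq2$. Indeed, by considering time and space components separately, one sees that no nontrivial relation among them holds identically. We can then replace $h_*$ by $h_*+h_*\circ\iota$ without changing the proofs. The means $c_\sigma$ in Lemma~\ref{lem:base} now vanish on trees with sign $-1$, so $\eta$ is even. Consequently, for every smooth $h_0$ there are even $g_j$ and smooth $h_j$ with
\begin{equation}\label{eq:even}
R^{g_j}T_{h_j}\fZ\to L(h_0).
\end{equation}

\emph{Step 2: even counterterms are drifts.} Let $d_v$ be the number of differentiated edges leaving the node $v$. Counting degrees gives
\[
|\tau^k|=n(\tau)(\alpha+2)-2+q,\qquad q=|k|+\sum_{v\text{ without noise}}(2-d_v).
\]
A tree of negative degree has $q\leq1$, and its sign is $(-1)^q$. Hence an even $g$ is supported on trees with $q=0$. Contracting such a tree inside a larger one creates a node without noise and with $d_v=0$, which gives $q\geq2$. Therefore $gg'=g+g'$ for even $g,g'$.

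By the main theorem of \cite{BCCH21}, the solution driven by $R^gL(h)$ is the classical solution with noise $h$ and an additional term $\Upsilon_g=\sum_\sigma g(\sigma)\Upsilon[\sigma]/S(\sigma)$. Here $\Upsilon[\sigma]$ is the elementary differential of $\sigma$ and $S(\sigma)$ its symmetry factor. For $q=0$, $\Upsilon[\sigma]$ is a product of derivatives of $V$ and $\Gamma$ at $u$. Thus, for even $g$, $\Upsilon_g$ is a smooth function of $u$ alone.

Fix a small $\varsigma\in(0,\alpha+2)$. For $v\in C^\varsigma$, let $\mathsf S(\fZ,b,v)$ be the maximal solution of \eqref{eq:gkpz} with the additional term $V(u)v$. It is constructed in modelled distributions of order $\varsigma-\alpha$. The right side is then needed only to order $\varsigma$, at which $b(u)+V(u)v$ is just a H\"older function times the unit symbol. By the fixed point argument of \cite[Section~7]{Hai14}, the set of $(\fZ,v)$ for which the solution exists on $[0,T]$ is open. On this set the solution depends continuously on $(\fZ,v)$, with values in $C^{\varsigma'}$ for $\varsigma<\varsigma'<\alpha+2$.

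For $\fZ'\in\cM_{\mathrm{ev}}$, even $g$ and smooth $v$, we have
\begin{equation}\label{eq:S}
\mathsf S(R^g\fZ',b,0)=\mathsf S(\fZ',b+\Upsilon_g,0),\qquad\mathsf S(T_v\fZ',b,0)=\mathsf S(\fZ',b,v).
\end{equation}
Indeed, for $\fZ'=R^{g'}L(h')$ with $g'$ even, the two sides solve the same classical equation, because $\Upsilon_{gg'}=\Upsilon_g+\Upsilon_{g'}$ and $\Upsilon_{g'}$ does not depend on the drift or on $h'$. The general case follows by continuity.

\emph{Step 3: conclusion.} We may assume that $w$ is smooth. The matrix $V$ has the smooth right inverse $V^\dagger=V^*(VV^*)^{-1}$, so $w=\mathsf S(L(h_0),b,0)$ for some smooth $h_0$. By \eqref{eq:even} and \eqref{eq:S}, there are an even $g$ and a translate $\fZ'=T_h\fZ$ such that $\bar u=\mathsf S(\fZ',b+\Upsilon_g,0)$ exists on $[0,T]$ and $\|\bar u-w\|_\infty<\epsilon/2$.

Set $v=V^\dagger(\bar u)\Upsilon_g(\bar u)\in C^{\varsigma'}$. Then $\bar u=\mathsf S(\fZ',b,v)$, by uniqueness of the fixed point. Choose a smooth $v'$ close enough to $v$ in $C^\varsigma$. By \eqref{eq:S}, the solution $\mathsf S(T_{h+v'}\fZ,b,0)=\mathsf S(\fZ',b,v')$ exists on $[0,T]$ and is within $\epsilon/2$ of $\bar u$.
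\end{proof}

\begin{corollary}
Let $\fZ$ be the model of a quasi-invariant noise as in Corollary~\ref{cor:support}, with even constants $g_j$, and suppose that $V(u)$ is surjective for every $u$. Then, for all $T,\epsilon>0$ and every continuous $w$ with $w(0)=u_0$, the solution $u$ of \eqref{eq:gkpz} driven by $\fZ$ satisfies
\[
\bP\big(u\text{ exists on }[0,T]\text{ and }\|u-w\|_\infty<\epsilon\big)>0.
\]
\end{corollary}

\begin{proof}
The event corresponds to an open set of models. The support of the law of $\fZ$ is a nonempty subset of $\cM_{\mathrm{ev}}$ which is stable under translations. By Theorem~\ref{thm:gkpz}, it meets this open set.
\end{proof}

\end{document}
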